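\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bt}{\mathbin{\bar\times}}
\newcommand{\tw}{\langle1\rangle}
\newcommand{\uast}{\mathbin{\underline\ast}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\begin{document}

\title{A Thom-Sebastiani Theorem for the Variation Morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_1,f_2$ be functions on schemes of finite type over a field, and let
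$f(z_1,z_2)=f_1(z_1)+f_2(z_2)$. By work of Deligne, Fu and Illusie, the
\'etale vanishing cycles of $f$ are the convolution product of those of $f_1$
and $f_2$. We prove that the variation morphism and the Seifert pairing of
$f$ are convolution products as well. The ramification, the singularities and
the constructible coefficients are arbitrary, and addition may be replaced by
any germ with invertible partial derivatives. The theorem also has a version
over regular bases, including bases of mixed characteristic. In
characteristic $p$, the local Fourier transformation turns it into a tensor
product formula. We deduce an explicit formula for the variation on the
inertia invariants, in which the part of slope $\lambda$ is counted
$1+\lambda$ times.
\end{abstract}

\section*{Introduction}

For an analytic germ $f:(\mathbb C^n,0)\to(\mathbb C,0)$ with an isolated
critical point, let $V_f$ be the group of vanishing cycles and $H_f$ its dual.
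The monodromy minus the identity factors through the variation
$\Var_f:V_f\to H_f$. This isomorphism is equivalent to the Seifert form, and it
determines both the monodromy and the intersection form. For
$f=f_1(z_1)+f_2(z_2)$, Sebastiani and Thom \cite{ST} found an isomorphism
$V_{f_1}\otimes V_{f_2}\cong V_f$. Deligne (see the introduction of \cite{I})
and Sakamoto \cite{Sa} showed that, under this isomorphism \emph{and its dual},
\begin{equation}\label{classical}
\Var_f=\pm\Var_{f_1}\otimes\Var_{f_2}.
\end{equation}

In \'etale cohomology, Deligne saw that a local convolution product $\ast$ must
take the place of the tensor product. Fu \cite[Theorem 1.2]{F} proved
$V_{f_1}\ast V_{f_2}\cong V_f$ for isolated singularities in characteristic
$p$. He ended his paper with a more general conjecture of Deligne, and with the
problem of the behavior of the variation. Illusie \cite{I} treated the
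conjecture by a K\"unneth formula for nearby cycles over general bases, and
proved the convolution formula for arbitrary singularities and coefficients.
For the variation he obtained a product formula in the case of tame isolated
singularities with constant coefficients over an algebraically closed field
\cite[5.33]{I}. Even in that case, the assertion that the targets are
identified by the dual of the Thom-Sebastiani isomorphism is left as an
expectation \cite[Remark 5.34(a)]{I}. Versions of the convolution formula for
Hodge modules and for motives, in characteristic $0$, are in \cite{MS} and
\cite{DS}.

One cannot simply replace $\otimes$ by $\ast$ in (\ref{classical}). There is one
variation $\Var(\sigma)$ for each element $\sigma$ of the inertia group. In the
wild case it need not be equivariant, so the functor $\ast$ does not apply to
it. The targets do not match either. For $z_1^3+z_2^3$ over a finite field of
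characteristic $\ne3$, the module $H_{f_1}\ast H_{f_2}$ has weights $1$ and $2$,
while $H_f$ has weights $0$ and $1$, so they do not differ by a Tate twist.

We solve the problem by using a second convolution product, dual to the first.
Our results are the following.
\begin{itemize}
\item Theorem \ref{main} expresses the nearby cycles with supports, the
variation and the Seifert pairing of $f$ as convolution products. Over a field
there is no hypothesis of tameness, regularity or isolatedness. Over a regular
base there are acyclicity hypotheses, which hold for isolated singularities in
mixed characteristic.
\item Theorem \ref{fourier} shows that in characteristic $p$ the Seifert pairing
of $f$ becomes a tensor product after local Fourier transformation. Corollary
\ref{invariants} then computes the variation on the inertia invariants, where
the monodromy gives no information on it.
\item Theorem \ref{tame} proves (\ref{classical}) itself in the tame case, with
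the targets identified by duality.
\end{itemize}
In the statements on individual cohomology groups we leave undetermined a sign
which depends only on the dimensions.

Our main tool is the K\"unneth formula of \cite{I}. The twist $V\tw$ below is,
over a trait, the Iwasawa twist of Beilinson. Its description by adjunction, and
hence Lemma \ref{triangles} for a trait, is essentially due to Lu and Zheng
\cite[\S2]{LZ}. The isomorphism in Theorem \ref{fourier} is constructed as in
\cite{F}; what we add is its compatibility with the variation. Duality pairings
on local Fourier transforms are also used by P\'al \cite{Pa}.

\section{Main result}

Let $B$ be the spectrum of an excellent regular henselian local ring with
residue field $k$. The principal case is $B=\Spec k$, with $k$ any field. Let
$\ell$ be a prime invertible in $k$, let $E$ be a finite extension of
$\mathbb Q_\ell$, and let $\Lambda$ be a finite quotient of $\mathcal O_E$. Let
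$S$ be the henselization of $\mathbb A^1_B$ at the origin $s$ of the closed
fiber. Put $U=S-\{s\}$ and $d=\dim S$, and let $\xi$ be the generic point of the
closed fiber of $S\to B$. If $B=\Spec k$, then $S$ is a trait and $\xi$ is its
generic point $\eta$.

All functors are derived, and $D(T)$ denotes the category of complexes of
$\Lambda$-modules of finite Tor-dimension on $T$. We use Gabber's theorems on
finiteness, purity, local duality and cohomological dimension \cite[XIII, XVI,
XVII, XVIII$_{\rm A}$]{ILO}. By the last one, the direct images below preserve
$D$. The index $r$ takes the values $1,2$.

The \'etale topos of a henselian local scheme with residue field $k$ maps to
that of $\Spec k$. We write $\bt$ for the fiber product of \'etale topoi over
$\Spec k$. It has the following property \cite[\S1.2]{LZ}.
\begin{itemize}
\item[(P)] Direct image along a coherent morphism in one factor commutes with
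base change in the other factor, and with tensor product by a complex coming
from the other factor. Hence so does cohomology with supports.
\end{itemize}
For a noetherian $k$-scheme $Z$, let $i:Z\to Z\bt S$ and $j:Z\bt U\to Z\bt S$ be
the immersions. The inverse image $C_S$ on $Z\bt S$ of $C\in D(Z)$ is called
\emph{constant}. A \emph{$\Phi$-isomorphism} is a morphism with constant cone.

\begin{lemma}\label{triangles}
(i) The constant complexes form a triangulated subcategory. We have $i^*C_S=C$
and $i^!C_S=C(-d)[-2d]$, and for $V\in D(Z\bt U)$,
$$\Hom(C_S,j_!V)=0,\qquad \Hom(j_*V,C_S)=0.$$

(ii) For $F\in D(Z\bt S)$ there are functorial distinguished triangles
$$(i^*F)_S\to F\xrightarrow{\can}j_!\Phi F\to,\qquad
j_*\Phi^!F\xrightarrow{\var}F\xrightarrow{\tr}(i^!F)_S(d)[2d]\to,$$
where $\tr$ is the unique morphism inducing the identity on $i^!F$. Every
morphism from $F$ to a constant complex factors uniquely through $\tr$.

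(iii) Put $V\tw=\Phi^!j_!V$, and let $\nu:j_*(V\tw)\to j_!V$ be the morphism
$\var$ of $j_!V$. Then $V\mapsto V\tw$ is an autoequivalence with inverse
$\Phi j_*$. We have $\Phi^!F=(\Phi F)\tw$, and $\var$ is the unique morphism
$j_*((\Phi F)\tw)\to F$ with $\can\circ\var=\nu$.
\end{lemma}

\begin{proof}
(i) Since $S$ is henselian, $i^*$ is the direct image under $\pr_1:Z\bt S\to Z$.
So $C\mapsto C_S$ is fully faithful and left adjoint to $i^*$. This gives the
first assertion and the first vanishing. The formula for $i^!C_S$ follows from
purity and (P).

For the second vanishing, resolve $V$ to the left by direct sums of sheaves
$u_!\Lambda\boxtimes v_!\Lambda$, where $u:Z'\to Z$ and $v:U'\to U$ are \'etale
with affine source. Since $j_*$ commutes with direct sums and has finite
cohomological dimension, we may assume that $V$ is a shift of one such sheaf.
Using (P) and replacing $Z$ by $Z'$, we may assume $j_*V=\pr_2^*N$, where
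$N\in D^b_c(S)$ and $i^!N=0$. For every $N\in D^b_c(S)$ we have
$$\pr_{1*}\mathcal Hom(\pr_2^*N,C_S)\cong C\otimes i^*\mathcal Hom(N,\Lambda).$$
Indeed this is (P) if $N=v_!\Lambda$ with $v$ \'etale, and the general case
follows by resolution. If $i^!N=0$, the right side vanishes by local duality.

(ii) The cone of $(i^*F)_S\to F$ is killed by $i^*$, so it is of the form
$j_!\Phi F$. By (i) and the triangle $i_*i^!F\to F\to j_*j^*F$, we have
$\Hom(F,C_S)=\Hom(i^!F,i^!C_S)$. This gives $\tr$ and its universal property.
The fiber of $\tr$ is killed by $i^!$, so it is of the form $j_*\Phi^!F$. Both
triangles are functorial by (i).

(iii) By (i), $\Phi$ is left adjoint to $j_!$, $\Phi^!$ is right adjoint to
$j_*$, and both functors invert $\Phi$-isomorphisms. Moreover $\Phi j_!$ and
$\Phi^!j_*$ are the identity. The assertions follow because $\can$ and $\var$
are $\Phi$-isomorphisms.
\end{proof}

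Suppose for a moment that $B=\Spec k$, and let $I$ be the inertia group of
$\eta$. For $\sigma\in I$, the classical variation
$\Var(\sigma):(\Phi F)_{\bar\eta}\to F_{\bar\eta}$ of \cite[XIII 1.4]{DK} is
functorial in $F$. For $F=j_*(V\tw)$ it is a morphism
$\partial_\sigma:V_{\bar\eta}\to V\tw_{\bar\eta}$, and functoriality gives
\begin{equation}\label{allvar}
\Var(\sigma)=\var\circ\partial_\sigma\qquad(\sigma\in I).
\end{equation}
So $\var$ contains all the classical variations.

Let $\pi:F\otimes F'\to C_S$ be a pairing, and put $V=\Phi F$, $V'=\Phi F'$. By
(P), the tensor product of $j_*(V\tw)$ with a constant complex is in the image
of $j_*$. By Lemma \ref{triangles}, there is therefore a unique morphism
$L:j_*(V\tw)\otimes j_!V'\to C_S$ with
\begin{equation}\label{seifert}
\pi\circ(\var\otimes1)=L\circ(1\otimes\can).
\end{equation}
It amounts to a morphism $V\tw\otimes V'\to j^*C_S$. We call any such morphism a
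\emph{Seifert pairing} on $(V,V')$.

For $f:X\to S$ and $K\in D(X)$, the nearby cycles complex $\Psi_fK$ is the
restriction to $X_s\bt S$ of the direct image of $K$ under the graph
$X\to X\bt S$. This is the sliced nearby cycles complex of \cite{LZ}. Its
restriction to a geometric point $z$ of $X_s$ is the direct image of $K$ under
the morphism of strict localizations $X_{(z)}\to S_{(s)}$. The vanishing cycles
complex is $\Phi_fK=\Phi\Psi_fK$. The definitions make sense for any henselian
local scheme with residue field $k$ in place of $S$.

Let $\iota:Z\to X_s$ be a closed immersion, and let $i_Z:Z\to X$ be the
inclusion. By (P),
\begin{equation}\label{costalk}
i^!\iota^!\Psi_fK=i_Z^!K.
\end{equation}
If $\Phi_fK$ is supported on $Z$, then the natural morphism
$\rho:\iota^!\Psi_fK\to\iota^*\Psi_fK$ is a $\Phi$-isomorphism. Indeed its cone
comes by direct image from the constant complex $\Psi_fK|_{X_s-Z}$, and is
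constant by (P). We then regard $\Phi_fK$ as a complex on $Z\bt U$, and get
$$\var_f:j_*((\Phi_fK)\tw)\to\iota^!\Psi_fK.$$
A pairing $K\otimes K'\to M$ gives, by cup product,
$$\pi_f:\iota^!\Psi_fK\otimes\iota^*\Psi_fK'\to\iota^!\Psi_fM
\xrightarrow{\tr}C_S,\qquad C=i_Z^!M(d)[2d].$$
If $\Phi_fK'$ is also supported on $Z$, we obtain a Seifert pairing $L_f$ on
$(\Phi_fK,\Phi_fK')$. When $M=f^!\Lambda$, the complex $C$ is the dualizing
complex of $Z$.

We now define the two convolution products. Let $Y$ be the henselization of
$\mathbb A^2_B$ at the origin $y$ of the closed fiber. Fix a local $B$-morphism
$a:Y\to S$ whose two partial derivatives are invertible, for example addition.
Then $\Delta=a^{-1}(s)$ is a trait, and both projections send its generic point
$\delta$ to $\xi$. For $G\in D(Z\bt Y)$ we form
$\Psi_aG\in D(Z\bt\Delta\bt S)$, with $Z$ as a parameter. Let $a_*G$ and $a_cG$
be its $*$-restriction and its $!$-restriction to $y\in\Delta$. They lie in
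$D(Z\bt S)$, and come with a morphism $\rho:a_cG\to a_*G$ and a cup product
$a_cG\otimes a_*G'\to a_c(G\otimes G')$. For $F_r\in D(Z_r\bt S)$ and
$Z=Z_1\times_kZ_2$, put
$$F_1\star F_2=a_*(F_1\boxtimes F_2),\qquad
F_1\star_cF_2=a_c(F_1\boxtimes F_2).$$
By purity on $\Delta$, two pairings $\pi_r:F_r\otimes F_r'\to(C_r)_S$ give a
pairing
$$\pi_1\star\pi_2:(F_1\star_cF_2)\otimes(F_1'\star F_2')\to
(C_1\boxtimes C_2)_S(-1)[-2].$$

Let $f:X\to S$ be of finite type and $K\in D(X)$ constructible. We call $(f,K)$
\emph{good} if
\begin{itemize}
\item[(a)] the formation of its nearby cycles commutes with every base change on
$S$, that is, $(f,K)$ is $\Psi$-good in the sense of \cite[1.5]{I};
\item[(b)] $K$ is universally locally acyclic over $B$;
\item[(c)] $K$ is universally locally acyclic relative to $f$ over a
neighborhood of $\xi$.
\end{itemize}
\emph{If $B=\Spec k$, every pair is good}, by theorems of Deligne
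\cite[1.7(a)]{I}. We call $F\in D(Z\bt S)$ \emph{admissible} if, for every
geometric point $z$ of $Z$, the complex $F_z$ on $S_{(s)}$ is constructible, has
lisse cohomology near $\xi$, and $\pr_2^*F_z$ is locally acyclic relative to
$\pr_1:Y_{(y)}\to S_{(s)}$. Over a field only the first condition matters.

\begin{lemma}\label{admissible}
(i) If $(f,K)$ is good, then $\Psi_fK$ is admissible. If $F$ is admissible, so
are all terms of the triangles in Lemma \ref{triangles} (ii).

(ii) For admissible $F_1,F_2$, the morphism $\rho:F_1\star_cF_2\to F_1\star F_2$
is a $\Phi$-isomorphism. Both products preserve $\Phi$-isomorphisms between
admissible complexes.

(iii) Let $F_1,F_2$ be admissible. If one of them is killed by $i^*$, so is
$F_1\star F_2$. If one of them is killed by $i^!$, so is $F_1\star_cF_2$.
\end{lemma}

The proof is in \S3. Suppose that the $j_!V_r$ are admissible. By (iii),
$$j_!V_1\star j_!V_2=j_!(V_1\uast V_2)$$
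for a complex $V_1\uast V_2$, which is the convolution product used in \cite{F}
and \cite{I}. By (ii) and (iii), $\rho\circ(\nu\star_c\nu)$ is a
$\Phi$-isomorphism whose source is in the image of $j_*$. So there is a unique
isomorphism
\begin{equation}\label{theta}
\begin{gathered}
\theta:j_*\big((V_1\uast V_2)\tw\big)\xrightarrow{\sim}
j_*(V_1\tw)\star_cj_*(V_2\tw)\\
\text{with}\quad\rho\circ(\nu\star_c\nu)\circ\theta=\nu.
\end{gathered}
\end{equation}
It is functorial in $V_1$ and $V_2$. For Seifert pairings $L_r$ on $(V_r,V_r')$,
we define their convolution product to be the Seifert pairing
$$L_1\ast L_2=(L_1\star L_2)\circ(\theta\otimes1)$$
on $(V_1\uast V_2,V_1'\uast V_2')$.

\begin{theorem}\label{main}
Let $(f_r:X_r\to S,K_r)$ be good pairs. Put
$X=(X_1\times_BX_2)\times_{S\times_BS}Y$, $f=a\circ(f_1\times f_2)$ and
$K=K_1\boxtimes K_2$. Let $Z_r=X_{r,s}$, and let $\iota$ be the inclusion of
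$Z=Z_1\times_kZ_2$ in $X_s$.

(i) The complex $\Phi_fK$ is supported on $Z$. There are canonical isomorphisms
$$\tau:\Psi_{f_1}K_1\star\Psi_{f_2}K_2\xrightarrow{\sim}\iota^*\Psi_fK,\qquad
\tau_c:\Psi_{f_1}K_1\star_c\Psi_{f_2}K_2\xrightarrow{\sim}\iota^!\Psi_fK$$
with $\rho\tau_c=\tau\rho$. They induce an isomorphism
$\tau_\Phi:\Phi_{f_1}K_1\uast\Phi_{f_2}K_2\xrightarrow{\sim}\Phi_fK$.

(ii) Under $\tau_\Phi$ and $\tau_c$, we have
$$\var_f=(\var_{f_1}\star_c\var_{f_2})\circ\theta.$$

(iii) Let $K_r\otimes K_r'\to M_r$ be pairings such that $(f_r,K_r')$ and
$(f_r,M_r)$ are good, and let $K\otimes K'\to M$ be their external product. Put
$C_r=i_{Z_r}^!M_r(d)[2d]$ and $C=i_Z^!M(d)[2d]$. There is a canonical
isomorphism $\kappa:C\cong(C_1\boxtimes C_2)(-1)[-2]$, which is the K\"unneth
isomorphism if $B=\Spec k$. Under $\kappa$ and the isomorphisms of (i), we have
$$\pi_f=\pi_{f_1}\star\pi_{f_2},\qquad L_f=L_{f_1}\ast L_{f_2}.$$
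\end{theorem}

Over a field, $\tau$ and $\tau_\Phi$ are the isomorphisms of \cite[\S4]{I}, and
the argument given there extends to our base $B$. The new assertions are those
on $\tau_c$, the variation and the pairings.

\begin{example}\label{isolated}
Let $B=\Spec k$. By a representation we mean a sheaf on $\eta$ which is free of
finite rank over $\Lambda$. Let $\mathfrak a$ be the augmentation ideal of
$\Lambda[[I]]$, and let $e_P\in\Lambda[[I]]$ be the Haar measure of the wild
inertia group $P$. If $\sigma_0\in I$ generates $I/P$ topologically, then
$\mathfrak a$ is free on the central element $\vartheta=\sigma_0e_P-1$. For a
representation $W$, an $I$-acyclic resolution shows that $\Phi j_*W$ is the
module of continuous cocycles $Z^1(I,W)=\Hom_I(\mathfrak a,W)$, and that
$\Var(\sigma)$ is evaluation at $\sigma$. Hence
$$V\tw=\mathfrak a\otimes_{\Lambda[[I]]}V,\qquad
\partial_\sigma v=(\sigma-1)\otimes v.$$

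For representations $V_1,V_2$, the complex $V_1\uast V_2$ is a representation
$V_1\ast V_2$ placed in degree $1$ (\cite[2.7.1.3]{L}, \cite[\S3]{I}). In
particular $\ast$ is exact in each variable. Put
$W_1\ast_cW_2=H^1j^*(j_*W_1\star_cj_*W_2)$. Over a trait, nearby cycles commute
with duality, by Gabber's theorem \cite[4.2]{I94}. Since
$j_*V_1^\vee\boxtimes j_*V_2^\vee$ is dual to $j_!V_1\boxtimes j_!V_2$, the cup
product gives
\begin{equation}\label{dualconv}
V_1^\vee\ast_cV_2^\vee=(V_1\ast V_2)^\vee(-1).
\end{equation}

Now let $f_r$ be flat, and smooth outside a rational point $x_r$ of $X_{r,s}$ at
which $X_r$ is regular of dimension $n_r$. Then $f$ has the same properties,
with $x=(x_1,x_2)$ and $n=n_1+n_2$. The complex $\Phi_f\Lambda$ is a
representation $V$ placed at $x$ in degree $n-1$. Put $H=V^\vee(1-n)$, and
define $V_r,H_r$ in the same way.

The usual trace $x^!\Psi_f\Lambda\to f_!\Lambda\to\Lambda(1-n)[2-2n]$, computed
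on a model of finite type, is defined over all of $S$. It sends the class of $x$
to the class of $s$, so it equals $\tr$. Thus $\pi_f$ induces the usual duality
pairing $\langle\ ,\ \rangle$. It identifies $H$ with
$H^{n-1}_{\{x\}}(\Psi_f\Lambda)_\eta$ if $n\ge2$, and with the kernel of the
trace in this group if the dimension is $1$. The second triangle of Lemma
\ref{triangles} shows that $\var_f:V\tw\to H$ is an isomorphism. By
(\ref{allvar}) and (\ref{seifert}), $L_f$ is the perfect pairing given by
$$L_f(\partial_\sigma v,v')=\langle\Var_f(\sigma)v,v'\rangle.$$
We also consider the averaged variation
$$\overline\Var_f=\int_P\Var_f(\sigma_0u)\,du=\var_f(\vartheta\otimes-).$$
It is an $I$-equivariant isomorphism $V\to H$. It determines $\var_f$, and it
equals $\Var_f(\sigma_0)$ if $V$ is tame.
\end{example}

By (\ref{dualconv}), the transpose of $\tau_\Phi:V_1\ast V_2\to V$ is an
isomorphism ${}^t\tau_\Phi:H\to H_1\ast_cH_2$. Theorem \ref{main} (iii), with
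all coefficients equal to $\Lambda$, now takes the following form. The sign
comes from the shifts, and depends only on $n_1$ and $n_2$.

\begin{corollary}\label{cor}
In Example \ref{isolated}, we have an equality of Galois equivariant maps
$${}^t\tau_\Phi\circ\var_f\circ\tau_\Phi\tw
=\pm(\var_{f_1}\ast_c\var_{f_2})\circ\theta.$$
Suppose that $k$ is algebraically closed. Then $\vartheta$ trivializes the twist
$\tw$, so that $\theta$ identifies the functors $\ast$ and $\ast_c$. Under
$\tau_\Phi$ and its dual,
$$\overline\Var_f=\pm\overline\Var_{f_1}\ast\overline\Var_{f_2}.$$
\end{corollary}

\begin{remark}
Let $B$ be a trait, possibly of mixed characteristic. Let $f_r$ be functions on
smooth $B$-schemes whose reductions have an isolated critical point $x_r$ with
value $0$. After shrinking around $x_r$, the critical loci are finite over $B$.
By Orgogozo's theorem \cite[1.7(c)]{I}, the pairs $(f_r,\Lambda)$ are then good
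and $(f,\Lambda)$ is $\Psi$-good. For a section $c:B\to S$, the vanishing cycles
of the hypersurface $f=c$ over $B$ are therefore
$c^*(\Phi_{f_1}\Lambda\uast\Phi_{f_2}\Lambda)$. Since $c^*\var_f$ is a
$\Phi$-isomorphism, it gives the classical variations of this hypersurface as in
(\ref{allvar}). The input here is the vanishing cycles of $f_r$ over all of $U$,
and not only those of one fiber.
\end{remark}

\section{Use of nearby cycles with supports}

The functors $g_*$ and $g_c$ can be defined as above for any local morphism
$g:Y\to S$ of henselian local schemes with residue field $k$. The following
lemma allows us to replace a scheme over $Y$ by its nearby cycles.

\begin{lemma}\label{key}
Let $h:X\to Y$ be a morphism, $f=gh$, and let $\iota$ be the inclusion of
$Z=h^{-1}(y)$ in $X_s$.

(i) For $K\in D(X)$ there are functorial morphisms
$$\alpha:g_*\Psi_hK\to\iota^*\Psi_fK,\qquad
\alpha_c:g_c\Psi_hK\to\iota^!\Psi_fK,$$
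compatible with $\rho$ and with cup products. The morphism $\alpha$ is an
isomorphism. Under (\ref{costalk}), $i^!\alpha_c$ is the identity of $i_Z^!K$.

(ii) If $\rho$ is a $\Phi$-isomorphism on both sides, then $\alpha_c$ is an
isomorphism.
\end{lemma}

We postpone the proof to \S3, and first derive the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Put $F_r=\Psi_{f_r}K_r$ and $V_r=\Phi F_r$, and let $h:X\to Y$ be the
projection. The K\"unneth theorem \cite[2.3]{I} says that an external product of
$\Psi$-good pairs is $\Psi$-good, and that its nearby cycles are the external
product of the nearby cycles. Applied to the base changes of the $f_r$ to $Y$,
it gives an isomorphism
\begin{equation}\label{kunneth}
F_1\boxtimes F_2\xrightarrow{\sim}\Psi_hK.
\end{equation}
This morphism is made of pull-backs and a cup product, so it is compatible with
cup products.

(i) By the same theorem and condition (c), $K$ is universally locally acyclic
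relative to $h$ over a neighborhood of $\delta$. Since $a$ is a limit of smooth
morphisms, $K$ is universally locally acyclic relative to $f$ there
\cite[Th.\ finitude, App.\ 2.7]{D}. As $X_s-Z=h^{-1}(\delta)$, the complex
$\Phi_fK$ is supported on $Z$.

Define $\tau$ and $\tau_c$ by composing (\ref{kunneth}) with $\alpha$ and
$\alpha_c$, for $g=a$. The hypothesis of Lemma \ref{key} (ii) holds by what we
have just shown and by Lemma \ref{admissible} (ii). So $\tau$ and $\tau_c$ are
isomorphisms. By Lemma \ref{admissible} again, both arrows in
\begin{equation}\label{can}
F_1\star_cF_2\xrightarrow{\rho}F_1\star F_2
\xrightarrow{\can\star\can}j_!(V_1\uast V_2)
\end{equation}
are $\Phi$-isomorphisms. They identify $\Phi$ of the first two terms with
$V_1\uast V_2$, which gives $\tau_\Phi$.

(ii) The composite (\ref{can}) is the morphism $\can$ of $F_1\star_cF_2$. By the
naturality of $\rho$ and by (\ref{theta}),
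$$\can\circ(\var_{f_1}\star_c\var_{f_2})\circ\theta
=\rho\circ(\nu\star_c\nu)\circ\theta=\nu.$$
By Lemma \ref{triangles} (iii), this equation characterizes $\var_f$.

(iii) Put $F_r'=\Psi_{f_r}K_r'$ and $N_r=\Psi_{f_r}M_r$. By Lemma \ref{key} (i)
and (\ref{kunneth}), the isomorphisms of (i) for $K,K',M$ identify $\pi_f$ with
$$(F_1\star_cF_2)\otimes(F_1'\star F_2')\to N_1\star_cN_2\xrightarrow{\tr}C_S.$$
The pairing $\pi_{f_1}\star\pi_{f_2}$ is the same first arrow followed by
$$\tr\star_c\tr:N_1\star_cN_2\to(C_1\boxtimes C_2)_S(-1)[-2].$$
By the universal property of $\tr$, we have $\tr\star_c\tr=\kappa_S\circ\tr$ for
a unique $\kappa$. The fiber of $\tr\star_c\tr$ is an extension of
$(C_1)_S\star_cj_*\Phi^!N_2$ by $j_*\Phi^!N_1\star_cN_2$. It is killed by $i^!$,
by Lemma \ref{admissible} (iii). Hence $\kappa$ is an isomorphism, and
$\pi_f=\pi_{f_1}\star\pi_{f_2}$.

If $B=\Spec k$, consider the K\"unneth morphism
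$i^!N_1\boxtimes i^!N_2\to i^!(N_1\star_cN_2)$. Under (\ref{costalk}) it is the
K\"unneth morphism $i_{Z_1}^!M_1\boxtimes i_{Z_2}^!M_2\to i_Z^!M$. It is natural
in the $N_r$. For constant $N_r$ it is the identity under purity, because the
class of $y$ in $Y$ is the product of the classes of the two axes. Naturality
with respect to $\tr:N_r\to(C_r)_S$ now shows that it is inverse to $\kappa$.

Finally, (ii) and equation (\ref{seifert}) for $f_1$ and $f_2$ give
\begin{align*}
\pi_f\circ(\var_f\otimes1)
&=\Big(\big(\pi_{f_1}(\var_{f_1}\otimes1)\big)\star
\big(\pi_{f_2}(\var_{f_2}\otimes1)\big)\Big)\circ(\theta\otimes1)\\
&=(L_{f_1}\star L_{f_2})\circ\big(\theta\otimes(\can\star\can)\big)\\
&=(L_{f_1}\ast L_{f_2})\circ(1\otimes\can).
\end{align*}
By the uniqueness in (\ref{seifert}), $L_f=L_{f_1}\ast L_{f_2}$.
\end{proof}

\section{Proofs of Lemmas \ref{admissible} and \ref{key}}

\begin{proof}[Proof of Lemma \ref{admissible}]
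By (P), all assertions can be checked at geometric points of the parameter
schemes, and we may assume that $k$ is separably closed.

(i) We first restate local acyclicity. Let $Q\to T$ be a morphism. For $t\in T$,
let $T_t$ be the normalization of the closure of $t$ in an algebraic closure of
$k(t)$, and let $\bar t$ be its generic point. The local rings of $T_t$ are
strictly henselian. So the stalks of the direct image from $Q\times_T\bar t$ to
$Q\times_TT_t$ are the cohomology complexes of the Milnor fibers over $\bar t$.
Therefore $K$ is locally acyclic over $T$ if and only if, for every $t$, its
inverse image on $Q\times_TT_t$ is a direct image from $Q\times_T\bar t$. This
condition passes from $K$ to $w_*K$, for any $T$-morphism $w$ such that $w_*K$
commutes with the base changes $T_t\to T$.

Let $F=\Psi_fK$. By (a), $F_z$ is constructible \cite[1.6]{I}. We have
$F_z=w_*K$ for $w:X_{(z)}\to S$, and by (a) this direct image commutes with
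integral base change. Take for $T$ the neighborhood of $\xi$ in (c); then $T_t$
is open in $S_t$. We find that $F_z$ is locally acyclic relative to the identity
of $T$, so it has lisse cohomology on $T$.

By (a) again, $\pr_2^*F_z=w'_*K$ for $w':(X\times_{S,\pr_2}Y)_{(z)}\to Y$, and
this direct image also commutes with integral base change. By (b), $K$ is
locally acyclic relative to $\pr_1w'$. So $\pr_2^*F_z$ is locally acyclic
relative to $\pr_1$, and $F$ is admissible.

For any admissible $F$, the complexes $i^*F_z$ and $i^!F_z$ are perfect. Constant
complexes with perfect stalks are admissible, and admissibility is stable under
cones. This gives the second assertion.

(ii) The complex $F_1\boxtimes F_2$ has lisse cohomology near $\delta$, so its
vanishing cycles for $a$ are supported at $y$. As in \S1, $\rho$ is then a
$\Phi$-isomorphism. The hypothesis on $a$ says that $(a,\pr_2)$ and $(\pr_1,a)$
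define automorphisms of $Y$. So $\pr_2^*F_2$ is locally acyclic relative to $a$.
If $F_1$ is constant, it follows that $F_1\star F_2$ is constant, and hence so
is $F_1\star_cF_2$. The same holds with the factors exchanged, which proves
(ii).

(iii) The complexes $i^*(F_1\star F_2)$ and $i^!(F_1\star_cF_2)$ are the stalk
and the costalk of $F_1\boxtimes F_2$ at $y$. The first assertion is then clear.
For the second, suppose $F_1=j_*W$, and let $j':\pr_1^{-1}(U)\to Y$ be the
inclusion. The complex $\pr_2^*F_2$ is locally acyclic relative to $\pr_1$, and
strongly so because the cohomological dimensions are finite. By
\cite[Th.\ finitude, App.\ 2.10]{D},
$$\pr_1^*j_*W\otimes\pr_2^*F_2\cong j'_*(\pr_1^*W\otimes j'^*\pr_2^*F_2).$$
The right side has zero costalk at $y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
(i) Consider the following morphisms of topoi over $Y$, where $\gamma$ is the
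graph of $h$:
$$X\xrightarrow{\gamma}X\bt Y\xleftarrow{e}Z\bt Y.$$
Let $T$ be one of the three topoi, and let $T_y\subset T_\Delta\subset T$ be the
closed subtopoi over $y$ and $\Delta$. For $G\in D(T)$, take the direct image
under the graph $T\to T\bt S$ and restrict it to $T_\Delta\bt S$. Let $A(T,G)$
and $A_c(T,G)$ be the $*$-restriction and the $!$-restriction of the result to
$T_y\bt S$. They come with a morphism $\rho$ and a cup product. Since the inverse
image of $T_y\bt s$ under the graph is $T_y$, there is also a morphism
$$\epsilon:i_{T_y}^!G\to i^!A_c(T,G).$$
For $T=X$ and $T=Z\bt Y$, it is the identification (\ref{costalk}).

Each step of this construction is an inverse image, a direct image or a
cohomology with supports. So a morphism $u:T'\to T$ over $Y$ gives base change
morphisms
$$u^*A(T,G)\to A(T',u^*G),\qquad u^*A_c(T,G)\to A_c(T',u^*G).$$
These are the pull-back maps on cohomology, with or without supports. They
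commute with $\rho$, with $\epsilon$ and with cup products.

Take $T=X\bt Y$ and $G=\gamma_*K$. Then $T_y=X$, and both $\gamma$ and $e$ induce
the inclusion $Z\to X$ over $y$. We have $e^*G=\Psi_hK$, and a counit
$\gamma^*G\to K$, which is compatible with cup products. We obtain
$$g_c\Psi_hK\longleftarrow A_c(T,G)|_{Z\bt S}\longrightarrow\iota^!\Psi_fK.$$
The left arrow is an isomorphism by (P), since $e$ changes only the first factor.
This defines $\alpha_c$. We define $\alpha$ in the same way, and the
compatibilities with $\rho$ and cup products follow.

By the compatibility with $\epsilon$, the morphism $i^!\alpha_c$ is identified
with $(i_{T_y}^!\gamma_*K)|_Z\to i_Z^!K$. This is the identification
(\ref{costalk}) for $h$. At a geometric point $(z,t)$ of $Z\bt S$, the morphism
$\alpha$ is the Leray isomorphism
$$R\Gamma(Y_{(y)}\times_{S_{(s)}}S_{(t)},h_{(z)*}K)\cong
R\Gamma(X_{(z)}\times_{S_{(s)}}S_{(t)},K).$$

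(ii) Since $\rho\alpha_c=\alpha\rho$, the cone of $\alpha_c$ is a constant
complex $C_S$. By (i) we have $i^!C_S=0$, so $C=0$ by Lemma \ref{triangles} (i).
\end{proof}

\section{Use of the local Fourier transformation}

In this section $B=\Spec k$ has characteristic $p>0$, and $a$ is addition. Fix a
nontrivial character $\psi:\mathbb F_p\to\mathcal O_E^\times$, and put
$\bar\psi=\psi^{-1}$. Let $S'$ be the henselization at infinity of the
projective line with coordinate $t'$, and let $\eta'$ be its generic point. Let
$Y'$ be the henselization of $S\times_kS'$ at $(s,\infty)$, with projections
$u:Y'\to S$ and $g:Y'\to S'$. Let $\cL_\psi$ be the Artin-Schreier sheaf
$\cL_\psi(tt')$, extended by zero to $Y'$. It is universally locally acyclic
relative to $g$ \cite[1.3.1.2]{L}.

For admissible $F\in D(Z\bt S)$, it follows that $\Psi_g(u^*F\otimes\cL_\psi)$ is
supported at the closed point of $Y'$, and vanishes if $F$ is constant. So
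$$\cF_\psi(V):=g_*(u^*F\otimes\cL_\psi)|_{\eta'}
=g_c(u^*F\otimes\cL_\psi)|_{\eta'}$$
depends only on $V=\Phi F$. For a representation $V$, it is Laumon's local
Fourier transform $\cF^{(0,\infty')}(V)$, placed in degree $1$. By cup product, a
pairing $\pi:F\otimes F'\to C_S$ gives a Galois equivariant pairing
$$\hat L:\cF_\psi(V)\otimes\cF_{\bar\psi}(V')\to C(-1)[-2].$$
By (\ref{seifert}), it depends only on the Seifert pairing $L$ of $\pi$, and it
is functorial in $(V,V',L)$. The twist $\tw$ no longer appears.

\begin{theorem}\label{fourier}
In the situation of Theorem \ref{main} (iii), there is a canonical isomorphism
$$\cF_\psi(\Phi_{f_1}K_1)\boxtimes\cF_\psi(\Phi_{f_2}K_2)
\cong\cF_\psi(\Phi_fK)$$
on $Z\bt\eta'$. Under this isomorphism and its analogue for $\bar\psi$ and $K'$,
we have $\hat L_f=\hat L_{f_1}\boxtimes\hat L_{f_2}$.
\end{theorem}

\begin{proof}
We first describe $\hat L_f$ geometrically. The same argument applies to $f_1$
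and $f_2$. Let $h:X\times_SY'\to Y'$ be the projection. The closed fiber of $gh$
is $X$, and that of $h$ is $X_s$. Put
$$\mathcal E_\psi(K)=\Psi_{gh}(K\otimes\cL_\psi)|_{\eta'}.$$
This complex vanishes wherever $K$ is universally locally acyclic relative to $f$
\cite[Th.\ finitude, App.\ 2.7]{D}. In particular it is supported on $X_s$. As
$S$ is a trait, $(f,K)$ is $\Psi$-good. So
$\Psi_h(K\otimes\cL_\psi)=u^*\Psi_fK\otimes\cL_\psi$ over $\eta'$. Lemma
\ref{key}, applied to $g$ and $h$, now gives
$$\cF_\psi(\Phi_fK)\cong\mathcal E_\psi(K).$$
Here $\alpha=\alpha_c$, because $\rho$ is an isomorphism on both sides.

Every constructible complex is universally locally acyclic over $k$. So
$\Psi_{gh}M$ is the constant complex $M$, and $g_cu^*\Psi_fM$ is the constant
complex $i^!\Psi_fM$. The cup product
$\mathcal E_\psi(K)\otimes\mathcal E_{\bar\psi}(K')\to M$ lifts uniquely to
\begin{equation}\label{cup}
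\mathcal E_\psi(K)\otimes\mathcal E_{\bar\psi}(K')\to i_{X_s}^!M.
\end{equation}
By Lemma \ref{key} (i), this is the cup product with values in $g_cu^*\Psi_fM$,
followed by $\alpha_c$. The pairing $\hat L_f$ is the same cup product followed
by $g_cu^*(\tr)$. Both $\alpha_c$ and $g_cu^*(\tr)$ are morphisms of constant
complexes, and both are the identification (\ref{costalk}), as one sees by
applying $i^!$. So (\ref{cup}) is $\hat L_f$. Since its source is supported on
$Z$, we may replace $X_s$ by $Z$ in the target.

We have $\cL_\psi(t'f)=\cL_\psi(t'f_1)\otimes\cL_\psi(t'f_2)$. Gabber's K\"unneth
formula over the trait $S'$ \cite[4.7]{I94} therefore gives
$\mathcal E_\psi(K_1)\boxtimes\mathcal E_\psi(K_2)\cong\mathcal E_\psi(K)$. This
isomorphism is the cup product of the two pull-backs. By associativity and
commutativity of cup products, it carries the external product of the pairings
(\ref{cup}) for $f_1,f_2$ to the pairing (\ref{cup}) for $f$.
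\end{proof}

Return to Example \ref{isolated}, with $k$ algebraically closed. Our
constructions commute with reduction of $\Lambda$, so we may pass to the limit
and take coefficients in $E$. From now on $\cF_\psi$ denotes the local Fourier
transform without its shift. By \cite[2.4.3 (i)]{L}, it is exact and fully
faithful, and
\begin{equation}\label{rank}
\dim\cF_\psi(W)=\sum_\lambda(1+\lambda)\dim W_\lambda,
\end{equation}
where $W=\bigoplus W_\lambda$ is the decomposition by slopes.

If a Seifert pairing $L$ is perfect, so is $\hat L$. This follows from Gabber's
duality theorem, since $u^*j_*W\otimes\cL_\psi$ and
$u^*j_!W^\vee\otimes\cL_{\bar\psi}$ are dual over $\eta'$. Every Seifert pairing
on $(V,V')$ is pulled back from the perfect one on $(V,V\tw^\vee)$. As
$\cF_{\bar\psi}$ is faithful, $\hat L$ determines $L$. Thus Theorem \ref{fourier}
determines all the $\Var_f(\sigma)$.

We make this explicit on $V^I$. Trivialize $\mathbb Z_\ell(1)$, and let
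$t_\ell:I\to\mathbb Z_\ell$ be the tame character. Let $V_1^-$ be the pull-back
of $V_1$ by $t\mapsto-t$, which is the module of vanishing cycles of $-f_1$. The
adjoint $\varphi^\dagger:V_2\to V_1^-$ of a morphism $\varphi:V_1^-\to V_2$ is
defined by
$$L_{-f_1}\circ(\varphi^\dagger\tw\otimes1)=L_{f_2}\circ(1\otimes\varphi).$$

\begin{corollary}\label{invariants}
There is an isomorphism $v\mapsto\varphi_v$ from $V^I$ to $\Hom_I(V_1^-,V_2)$
such that, for all $\sigma\in I$ and $v,v'\in V^I$,
$$\langle\Var_f(\sigma)v,v'\rangle=\pm\,t_\ell(\sigma)\sum_\lambda(1+\lambda)\,
\Tr\big(\varphi_{v'}^\dagger\varphi_v\mid(V_1^-)_\lambda\big).$$
The sign depends only on $n_1$ and $n_2$.
\end{corollary}

\begin{proof}
We first treat the trivial representation. Take $F=F'=i_*\Lambda$, with the
pairing $\tr:i_*\Lambda\to\Lambda(1)[2]$, and let $L_0$ be its Seifert pairing.
Then $\Phi F=\Lambda[1]$ and $g_*(u^*F\otimes\cL_\psi)|_{\eta'}=\Lambda$, and
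$\hat L_0$ is multiplication. The morphism $\var$ is, up to sign, the residue
$j_*\Lambda(1)[1]\to i_*\Lambda$. It sends the class of $t_\ell$ to $\pm1$, so
$\partial_\sigma1=\pm t_\ell(\sigma)$. Applying $i^!$ to (\ref{seifert}) gives,
up to signs, the residue on the left and $L_0$ times the residue on the right. We
conclude that $\cF_\psi(E)=E$, and that the Seifert pairing with
$L(\partial_\sigma1,1)=c\,t_\ell(\sigma)$ has $\hat L=\pm c$.

View $v\in V^I$ as a morphism $E\to V$. By Theorem \ref{fourier}, its transform
is an invariant element $v_\psi$ of $\cF_\psi V_1\otimes\cF_\psi V_2$. Pulling
back $L_f$ by $v$ and $v'$, we get
\begin{equation}\label{value}
\langle\Var_f(\sigma)v,v'\rangle=\pm\,t_\ell(\sigma)\,
(\hat L_{f_1}\otimes\hat L_{f_2})(v_\psi,v'_{\bar\psi}).
\end{equation}
By means of the perfect pairing $\hat L_{f_1}$, the element $v_\psi$ becomes a
morphism from $\cF_{\bar\psi}V_1=\cF_\psi V_1^-$ to $\cF_\psi V_2$. By full
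faithfulness it is $\cF_\psi(\varphi_v)$ for a unique $\varphi_v$, and
$v\mapsto\varphi_v$ is bijective. The substitution $t'\mapsto-t'$ exchanges
$\psi$ and $\bar\psi$ in all constructions, so $\bar\psi$ gives the same
$\varphi_v$.

Write $v_\psi=\sum a_m\otimes b_m$ and $v'_{\bar\psi}=\sum a'_q\otimes b'_q$. By
the functoriality of $L\mapsto\hat L$,
$$\cF_\psi(\varphi_v)=\sum_m\hat L_{f_1}(a_m,-)\,b_m,\qquad
\cF_\psi(\varphi_{v'}^\dagger)=\sum_q\hat L_{f_2}(-,b'_q)\,a'_q.$$
So the last factor in (\ref{value}) is
$\Tr\,\cF_\psi(\varphi_{v'}^\dagger\varphi_v)$. To compute it, extend $E$ and
apply (\ref{rank}) to each generalized eigenspace of
$\varphi_{v'}^\dagger\varphi_v$.
\end{proof}

\begin{example}
Let $f_1:X_1\to S$ be a Galois covering of traits with group $G$, and let
$f_2=-f_1$. Then $V_1^-=V_2$ is the regular representation modulo the trivial
one. Each $\gamma\in G$ gives an isometry of it, and hence an element
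$v_\gamma\in V^I$. Corollary \ref{invariants} gives
$$\langle\Var_f(\sigma)v_\gamma,v_{\gamma'}\rangle
=\pm\,t_\ell(\sigma)\,a_G(\gamma'^{-1}\gamma),$$
where $a_G$ is the Artin character. The curve $f=0$ is the union of the graphs
of the elements of $G$. For $\gamma\ne\gamma'$, the number
$-a_G(\gamma'^{-1}\gamma)$ is the intersection multiplicity of two of them, so
it plays the role of a linking number. For $f_r=z_r^2+z_r^3$ in characteristic
$2$, both $V_r$ are totally wild. Nevertheless $V^I$ is a line, and the pairing
above is $\pm2\,t_\ell(\sigma)$ for $\gamma=\gamma'$.
\end{example}

\section{The tame case}

Let $B=\Spec k$ with $k$ algebraically closed, and let $a$ be addition. Fix a
topological generator $\sigma$ of $I/P$, and use it to trivialize $\Lambda(1)$.

\begin{theorem}\label{tame}
There is an isomorphism $c:V_1\otimes V_2\to V_1\ast V_2$, functorial in tame
representations $V_1,V_2$, with the following property. Whenever the
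representations $V_r$ of Example \ref{isolated} are tame, we have
$$\Var_f(\sigma)=\pm\Var_{f_1}(\sigma)\otimes\Var_{f_2}(\sigma)$$
under $\tau_\Phi\circ c$ and its dual. The sign depends only on $n_1$ and $n_2$.
\end{theorem}

That the two functors are isomorphic is a result of Deligne \cite[\S5]{I}. The
point is to choose an isomorphism which respects the pairings.

\begin{proof}
By means of $\vartheta$, with $\sigma_0$ lifting $\sigma$, Seifert pairings are
the same as $I$-invariant bilinear forms. So two such forms $b,b'$ have a
convolution product $b\ast b'$, which is bilinear in $(b,b')$ and compatible with
pull-back. By Corollary \ref{cor}, it suffices to find $c$ and a sign
$\varepsilon$ with $c^*(b\ast b')=\varepsilon\,b\otimes b'$ for all $b,b'$.

Let $m$ run through the positive integers which are invertible in $k$ and zero in
$\Lambda$, ordered by divisibility. Let $A_m=\Lambda[T]/(1+T+\dots+T^{m-1})$,
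with $\sigma$ acting by $T$. It is the module of vanishing cycles of $z^m$. Let
$b_m$ be the corresponding perfect form. The ring $R_m=A_m\otimes A_m$, with
variables $T_1,T_2$, acts on $Q_m=A_m\ast A_m$ by functoriality.

Take $f=z_1^m+z_2^m$. By $\tau_\Phi$ and homogeneity, $Q_m$ is the group $H^1$ of
the affine Fermat curve $f=1$, and its dual is $H^1_c$. The action of $R_m$ comes
from that of $\mu_m^2$ on the curve, and $\sigma$ acts by $T_1T_2$. Over
$\mathbb Z[1/m,\mu_m]$, the curve is the complement of an \'etale divisor in a
smooth proper curve. So the groups $H^1$ and $H^1_c$, their duality, and the map
$q:H^1_c\to H^1$ are equivariantly the same as over $\mathbb C$. Here we match
the image of $\sigma$ in $\mu_m(k)$ with $e^{2\pi\sqrt{-1}/m}$.

Over $\mathbb C$, the curve retracts equivariantly onto the join of two copies of
$\mu_m$, and (\ref{classical}) holds (\cite{Ph}, \cite{Sa}). Thus $Q_m$ is free
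over $R_m$ on a generator $e$ for which the topological variation
$\Var_{\mathbb C}$ is given by $\pm b_m\otimes b_m$, with a sign independent of
$m$. By equivariance, $\Var_f(\sigma)=\Var_{\mathbb C}\circ w$ for some
$w\in R_m$. Both variations give $T_1T_2-1$ when composed with $q$. Hence
\begin{equation}\label{ann}
(T_1T_2-1)(w-1)=0.
\end{equation}
Every invariant form on $A_m$ is $b_m(x\,\cdot,\cdot)$ for some $x\in A_m$. So
Corollary \ref{cor} gives a sign $\varepsilon$, independent of $m$, such that
\begin{equation}\label{gen}
(b\ast b')(xe,x'e)=\varepsilon\,(b\otimes b')(wx,x')\qquad(x,x'\in R_m)
\end{equation}
for all invariant forms $b,b'$ on $A_m$.

If $m\mid m'$, then $Q_{m'}\to Q_m$ is surjective by exactness. Pulling back
forms, we see that a pair $(e,w)$ satisfying (\ref{gen}) for $m'$ maps to such a
pair for $m$. Now $\varprojlim R_m=\Lambda[[I/P\times I/P]]$. In this ring
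$T_1T_2-1$ is not a zero divisor, because a $\Lambda$-valued measure invariant
under a subgroup isomorphic to $\mathbb Z_\ell$ is zero. The rings $R_m$ are
finite. So for $m'$ sufficiently divisible, the annihilator of $T_1T_2-1$ in
$R_{m'}$ maps to zero in $R_m$. By (\ref{ann}), each $Q_m$ therefore has a
generator satisfying (\ref{gen}) with $w=1$. These generators form an inverse
system of nonempty finite sets, and we choose a compatible family $(e_m)$.

A tame representation is an $A_m$-module for $m$ sufficiently divisible. So
$v_r\in V_r$ defines a morphism $\phi_r:A_m\to V_r$ with $\phi_r(1)=v_r$. Put
$$c(v_1\otimes v_2)=(\phi_1\ast\phi_2)(e_m).$$
This is independent of $m$, functorial and $I$-equivariant. It is an isomorphism
for free $A_m$-modules, and hence in general, since both sides are exact in each
variable. Given also $v_r'\in V_r$, pull back $b$ by $(\phi_1,\phi_1')$ and $b'$
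by $(\phi_2,\phi_2')$. Then (\ref{gen}) gives
$$(b\ast b')\big(c(v_1\otimes v_2),c(v_1'\otimes v_2')\big)
=\varepsilon\,b(v_1,v_1')\,b'(v_2,v_2').\qedhere$$
\end{proof}

\section{Questions}

Over a field the hypotheses of Theorem \ref{main} are automatic. Over a trait
$B$, conditions (b) and (c) cannot be dropped. To see this, take $f_r=\mathrm{id}_S$
and let $a$ be addition. If $K_1=\Lambda$ and $K_2=i_*\Lambda$, only (b) fails,
and $\Phi_{f_1}K_1=0$ while $\Phi_fK\ne0$. If $B$ has characteristic $p$ and
uniformizer $\varpi$, and both $K_r$ are the extension by zero of
$\cL_\psi(t/\varpi)$, only (c) fails. Then $K=a^*K_1$, and $\Phi_fK$ is not
supported on $Z$. We do not know whether (a) is needed in the presence of (b) and
(c).

The proof of Corollary \ref{invariants} uses addition and coefficients in $E$. It
is natural to ask for a formula of the same kind for an arbitrary germ $a$, with
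$t\mapsto-t$ replaced by the automorphism of $S$ whose graph is $\Delta$, and
with integral coefficients.

\end{document}
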